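\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bbr}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Hb}{\mathbf H}
\newcommand{\K}{\mathbf K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\rate}{n^{2k/(2k+1)}}

\begin{document}

\title{Adaptive estimation in heteroscedastic regression\\ with an unknown likelihood.\\
{\Large Efficiency with the Fisher information.}}
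\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a Sobolev regression function when the noise law is unknown and may depend on the function itself. We construct an estimator whose asymptotic quadratic risk is the Pinsker constant with the inverse Fisher information in place of the noise variance. A matching lower bound holds even when the likelihood is known. The estimator does not use the smoothness, the scale function or the noise law, and it needs only two moments. The new noise factor never exceeds that of Galtchouk and Pergamenshchikov. In their main example it is strictly smaller at every nonzero regression function, even for Gaussian noise and for their robust risk.
\footnote{{\sl AMS Subject Classification}: primary 62G08; secondary 62G20, 62C20}
\footnote{{\sl Key words}: adaptive estimation, cross-validation, Fisher information, heteroscedastic regression, oracle inequality, Pinsker's constant, robust risk.}
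\end{abstract}

\section{Introduction}\label{I}

Consider the observations
\begin{equation}\label{I.1}
y_j=S(x_j)+g(x_j,S)\,\xi_j\,,\qquad x_j=j/n\,,\quad 1\le j\le n\,,
\end{equation}
where $S$ lies in a periodic Sobolev ball $W^k_r$ and the $\xi_j$ are independent and centered, with unit variance. The parameters $k$ and $r$, the scale $g$ and the noise law $p$ are all unknown. The guiding example, which comes from econometrics, is
\begin{equation}\label{I.2}
g^2(x,S)=c_0+c_1x+c_2S^2(x)\,,\qquad c_0,c_1,c_2>0\,.
\end{equation}

Exact asymptotics for the quadratic risk go back to Pinsker, 1980, and Nussbaum, 1985. They are expressed through the function
\begin{equation}\label{I.3}
\Gamma_k(s,v)=\big((2k+1)s\big)^{1/(2k+1)}\Big(\frac{k\,v}{\pi(k+1)}\Big)^{2k/(2k+1)}.
\end{equation}
Efromovich, Pinsker, 1996, attained such a constant adaptively for a scale that is free of $S$. Efromovich, 2013, added auxiliary covariates and Bernoulli and Poisson responses. For the model \eqref{I.1}, Galtchouk, Pergamenshchikov, 2008b, 2009, proved that a data-driven linear filter attains
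\begin{equation}\label{I.4}
\gamma_k(S)=\Gamma_k(r,\varsigma(S))\,,\qquad \varsigma(S)=\int_0^1g^2(x,S)\dd x\,,
\end{equation}
uniformly over noise laws with a controlled fourth moment. Their lower bound is obtained for Gaussian noise near $S\equiv0$. It leaves open what can be achieved near other functions, or for other noise.

All these constants are built from the variance. When the conditional density of the response belongs to a given parametric family, Efromovich, 1996, showed that the sharp constant is governed by its Fisher information instead. For an unknown noise law, Linton, Xiao, 2007, and Jin, Su, Xiao, 2015, constructed estimators that match a local likelihood estimator at a point. The closest recent work is Young, Shah, Samworth, 2026. Given a consistent estimator of the conditional score of the errors, their outrigger estimator is minimax for the pointwise risk over H\"older classes up to a factor depending on the smoothness and the dimension. This factor is at most $1.69$ for smoothness at most one. The information in their bound is the location information of the error law. We know of no earlier result that attains the exact constant with the Fisher information of an unknown family.

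The goal of this paper is to prove such a result. We replace $\varsigma(S)$ by
$$
\varsigma_*(S)=\int_0^1\frac{\dd x}{I(x)}\,,
$$
where $I(x)$ is the full Fisher information about $S(x)$ in one observation at $x$. It includes the information carried by the dependence of the noise on $S$. For Gaussian noise and the scale \eqref{I.2}, for example,
\begin{equation}\label{I.5}
\varsigma_*(S)=\int_0^1\frac{g^4(x,S)}{g^2(x,S)+2c_2^2S^2(x)}\dd x\,.
\end{equation}
We find the exact minimax risk on $W^k_r$ and on every uniform neighbourhood inside it, both for a fixed noise law and for the robust risk. A single estimator attains all these values. It also retains the bound \eqref{I.4} for nonsmooth scales, with no fourth moment. We show that the procedure of Galtchouk and Pergamenshchikov cannot reach the new local constant when $\varsigma_*<\varsigma$.

No score is estimated. Suppose that the mean of a transformed response $\psi(x,y)$ has derivative close to one with respect to $S(x)$. Then the bias caused by the transformation is negligible at high frequencies, while the variance of $\psi(x,y)$ can be brought down to $1/I(x)$. We therefore take the low frequencies from $y$ and the high frequencies from $\psi(x,y)$, and we choose $\psi$ by cross-validation. Removing the bias of a nonlinear score on a coarser scale is also the idea behind the outrigger. That method concerns another loss and allows multivariate random designs, which we do not treat. Our efficiency results are asymptotic, and we make no claim about small samples.

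Section~\ref{Ad} defines the estimator, Section~\ref{Co} lists the conditions, and Section~\ref{M} states the results. The upper bounds are proved in Section~\ref{U}. Sections~\ref{Tr} and~\ref{Fa} provide a parametric inequality and a prior, from which Section~\ref{L} derives the lower bounds. The remaining proofs are in the Appendix.

\section{Adaptive procedure}\label{Ad}

We write $(f,h)_n=n^{-1}\sum_jf(x_j)h(x_j)$ and $\|f\|_n^2=(f,f)_n$, and we use the same notation for vectors in $\bbr^n$. The product and norm of $L_2[0,1]$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $|\cdot|_*$ is the uniform norm. The trigonometric basis is $\phi_1=1$, $\phi_{2l}(x)=\sqrt2\cos(2\pi lx)$, $\phi_{2l+1}(x)=\sqrt2\sin(2\pi lx)$. The integer $l=[j/2]$ is the frequency of $\phi_j$. Basis functions of frequency less than $n/2$ are orthonormal for $(\cdot,\cdot)_n$.

Fix an even function $\chi\ge0$ in $C_c^\infty(-1,1)$ that equals $1$ near $0$ and satisfies $\sum_{i\in\mathbb Z}\chi(\cdot-i)=1$. Let $\cH$ be the set of functions $\chi(y/L)P(y)$, where $L$ is a positive integer and $P$ is a polynomial with rational coefficients. Polynomials approximate a smooth function with all its derivatives on an interval, so $\cH$ is sequentially dense in the space of test functions $C_c^\infty(\bbr)$. The transformations of the response are
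\begin{equation}\label{Ad.1}
\psi(x,y)=y+\sum_{i=1}^{M-1}\chi(Mx-i)\big(h_i(y)-y\big)\,,\qquad M\ge1,\quad h_i\in\cH\,.
\end{equation}
There are countably many of them. We list them as $\psi_1,\psi_2,\dots$ in such a way that $\psi_1(x,y)=y$ and $|\psi_m(x,y)|\le|y|+m$, inserting copies of $\psi_1$ where necessary.

Let $n\ge5$, $N=[\ln n]$ and $\rho=1/(N+1)$. Denote by $\cA_n$ the set of indices $\alpha=(\beta,q,m,\omega)$ with
$$
\beta,q,m\in\{1,\dots,N\}\,,\qquad \omega\in\{(1+\rho)^i:i=0,1,\dots\}\cap[1,\sqrt n]\,.
$$
Then $\#\cA_n\le N^3((N+1)^2+1)\le\rho^{-5}$. For $\alpha\in\cA_n$ put $J=[\omega/q]$ and
$$
K_0(x)=\sum_{|l|\le J}\cos(2\pi lx)\,,\qquad
K_1(x)=\sum_{J<|l|\le\omega}\big(1-(|l|/\omega)^\beta\big)\cos(2\pi lx)\,.
$$
Let $\bar y_j$ be the point of $[-\sqrt n,\sqrt n]$ nearest to $y_j$, and let $z_j=\psi_m(x_j,\bar y_j)$. The estimator with index $\alpha$ is
\begin{equation}\label{Ad.2}
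\hat S_\alpha(x_i)=\frac1n\sum_{j\ne i}\big(K_0(x_i-x_j)\,\bar y_j+K_1(x_i-x_j)\,z_j\big)\,.
\end{equation}
With $Y=(y_1,\dots,y_n)'$ we set
\begin{equation}\label{Ad.3}
\hat\alpha=\operatorname*{argmin}_{\alpha\in\cA_n}\Big(\|Y-\hat S_\alpha\|_n^2+\frac{\rho\,\omega}{n}\Big)\,,\qquad \hat S_*=\hat S_{\hat\alpha}\,,
\end{equation}
breaking ties by a fixed order. Since $\hat S_\alpha(x_i)$ does not involve $y_i$, this is leave-one-out cross-validation. The grid of Pinsker weights and the small penalty follow Galtchouk, Pergamenshchikov, 2008a.

\section{Conditions}\label{Co}

Fix an integer $k\ge1$ and $r>0$. For a $1$-periodic function $f$ with $f^{(k-1)}$ absolutely continuous, put $\cE(f)=\sum_{i=0}^k\|f^{(i)}\|^2$, and let $W^k_r=\{f:\cE(f)\le r\}$. This set is convex and compact in $C^{k-1}[0,1]$. Convergence and continuity on $W^k_r$ refer to the uniform norm.

The first condition suffices for the bound \eqref{I.4}.
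\begin{itemize}
\item[$\Hb_1)$] {\em In the model \eqref{I.1} the function $g$ is bounded on $[0,1]\times W^k_r$. Moreover, $n^{-1}\sum_jg^2(x_j,S)\to\varsigma(S)$ uniformly on $W^k_r$, and $\inf_{W^k_r}\varsigma>0$.}
\end{itemize}
It follows from the condition of the same name in Galtchouk, Pergamenshchikov, 2008b, together with the bound on the scales assumed in their oracle inequality (2008a).

For the sharper results we allow the whole noise law to vary with $x$ and $S$. Let $O\subset\bbr^2$ be open, let $\cP$ be a compact metric space, and let $\Theta(S)=\int_0^1V(S(x))\dd x$ with $V\in C^1(\bbr)$. Let $Q(x,u,t,p)$, for $x\in[0,1]$, $(u,t)\in O$ and $p\in\cP$, be probability laws on $\bbr$. The observations are independent, with
\begin{equation}\label{Co.1}
y_j\sim Q\big(x_j,S(x_j),\Theta(S),p\big)\,.
\end{equation}
The function $S$ ranges over a set
$$
U=\{S\in W^k_r:|S-S_0|_*\le\delta\}\,,\qquad S_0\in W^k_r,\quad0<\delta\le\infty\,,
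$$
such that $(S(x),\Theta(S))\in O$ for all $x$ and all $S\in U$. For $h\in C_c^\infty(\bbr)$ put $\mu_h(x,u,t,p)=\int h\dd Q(x,u,t,p)$.
\begin{itemize}
\item[$\Hb_2)$] {\em The law $Q(x,u,t,p)$ has mean $u$, and its variance is bounded on compact sets. For each $h$, the partial derivatives of $\mu_h$ in $(x,u)$ of orders $0,\dots,k$ exist and are continuous in $(x,u,t,p)$. The information
\begin{equation}\label{Co.2}
I(x,u,t,p)=\sup_{h\in C_c^\infty(\bbr)}\big\{2\,\partial_u\mu_h-(\mu_{h^2}-\mu_h^2)\big\}
\end{equation}
is everywhere positive. It may be infinite.}
\end{itemize}
Formula \eqref{Co.2} is a form of the variational definition of Fisher information in Huber, 1964. With $1/\infty=0$, we define
\begin{equation}\label{Co.3}
\varsigma_*(S,p)=\int_0^1\frac{\dd x}{I(x,S(x),\Theta(S),p)}\,,\qquad
\varsigma_*(S)=\sup_{p\in\cP}\varsigma_*(S,p)\,.
\end{equation}
As a supremum of continuous functions, $I$ is lower semicontinuous. So $1/I$ is upper semicontinuous and bounded on compact sets. By Fatou's lemma $\varsigma_*(S,p)$ is upper semicontinuous in $(S,p)$. Hence the supremum in \eqref{Co.3} is attained, and $\varsigma_*(S)$ is upper semicontinuous.

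Call $p\in\cP$ \emph{regular} if the following holds. The laws $Q(x,u,t,p)$ have densities $f$ with respect to a $\sigma$-finite measure. For each $x$, the map $(u,t)\mapsto f$ is continuously differentiable with values in $L_1$, with partial derivatives of the form $\ell f$ and $\ell^\circ f$. Finally, $\int\ell^2f$ and $\int(\ell^\circ)^2f$ are finite and continuous in $(x,u,t)$. For regular $p$ we have $\int\ell f=0$ and $\partial_u\mu_h=\int h\ell f$. Since $C_c^\infty(\bbr)$ is dense in $L_2(Q)$, it follows that $I=\int\ell^2f$, the usual Fisher information.
\begin{itemize}
\item[$\Hb_3)$] {\em Regular points exist, and for every $S\in U$ the supremum in \eqref{Co.3} is unchanged when it is restricted to them.}
\end{itemize}

The main example is the model \eqref{I.1} with i.i.d.\ noise of law $p$ and
\begin{equation}\label{Co.4}
g(x,S)=\sigma\big(x,S(x),\Theta(S)\big)\,,\qquad \sigma\in C^k([0,1]\times O),\quad\sigma>0\,.
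\end{equation}
It covers \eqref{I.2}, also with an additional term $c_3\int S^2$. For $\xi\sim p$ and $a\in\bbr$ put
\begin{equation}\label{Co.5}
I_p(a)=\sup_{h\in C_c^\infty(\bbr)}\big\{2\,\E(1+a\xi)\dot h(\xi)-\Var h(\xi)\big\}\,.
\end{equation}
We say that $p$ has \emph{finite information} if it has an absolutely continuous density with $\int(1+z^2)\dot p^2/p<\infty$. In that case $I_p(a)=\int\big((1+az)\dot p+ap\big)^2/p$. For $3\le\xi^*<\infty$, let $\cP_*$ be the set of centered laws with unit variance and $\E\xi^4\le\xi^*$. This weakly compact class defines the robust risk of Galtchouk, Pergamenshchikov, 2008b.

\begin{prop}\label{Pr.Co}
Consider the model \eqref{I.1}, \eqref{Co.4}, where $\cP$ is a weakly compact set of centered laws with unit variance. Then $\Hb_2)$ holds, and
\begin{equation}\label{Co.6}
\varsigma_*(S,p)=\int_0^1\frac{g^2(x,S)}{I_p(a(x,S))}\dd x\,,\qquad a(x,S)=\partial_u\sigma\big(x,S(x),\Theta(S)\big)\,.
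\end{equation}
Condition $\Hb_3)$ holds if $\cP=\{p\}$ and $p$ has finite information. It also holds if $\cP=\cP_*$.
\end{prop}
The proof is in Appendix~\ref{A.Co}. For Gaussian noise $I_p(a)=1+2a^2$, which gives \eqref{I.5}. For Laplace noise $I_p(a)=2+a^2$.

\section{Main results}\label{M}

The procedure \eqref{Ad.3} satisfies a sharp oracle inequality under second moments alone.

\begin{theorem}\label{Th.1}
Let $n\ge5$, let $y_1,\dots,y_n$ be independent with means $S(x_j)$, and let $\nu=2(\max_j\E y_j^2+N^2)<\infty$. Then
$$
(1-\rho)\,\E\|\hat S_*-S\|_n^2\le\min_{\alpha\in\cA_n}\Big(\E\|\hat S_\alpha-S\|_n^2+\frac{\rho\,\omega}n\Big)+\frac{79\,\nu^2}{\rho^6\,n}\,.
$$
\end{theorem}

It retains the known bound without any condition on fourth moments.

\begin{theorem}\label{Th.2}
Under $\Hb_1)$,
$$
\limsup_{n\to\infty}\ \rate\sup_{S\in W^k_r}\ \sup\ \frac{\E\|\hat S_*-S\|_n^2}{\gamma_k(S)}\le1\,,
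$$
where the inner supremum is over all laws of independent centered $\xi_1,\dots,\xi_n$ with unit variance.
\end{theorem}

We now state the two main theorems. In the model \eqref{Co.1} put
\begin{equation}\label{M.1}
\cR_n(\hat S,S)=\sup_{p\in\cP}\E_{S,p}\|\hat S-S\|_n^2\,,\qquad
\gamma_k^*(S)=\Gamma_k\big(r-\cE(S),\,\varsigma_*(S)\big)\,.
\end{equation}
Let $D$ be any continuous positive function on $U$. It serves to normalize the risk.

\begin{theorem}\label{Th.3}
Under $\Hb_2)$,
$$
\limsup_{n\to\infty}\ \rate\sup_{S\in U}\frac{\cR_n(\hat S_*,S)}{D(S)}\le\sup_{S\in U}\frac{\gamma_k^*(S)}{D(S)}\,.
$$
\end{theorem}

\begin{theorem}\label{Th.4}
Under $\Hb_2)$ and $\Hb_3)$,
$$
\liminf_{n\to\infty}\ \rate\inf_{\hat S_n}\sup_{S\in U}\frac{\cR_n(\hat S_n,S)}{D(S)}\ge\sup_{S\in U}\frac{\gamma_k^*(S)}{D(S)}\,.
$$
The infimum is over all estimators, including those that use $k$, $r$, $U$, $Q$, $V$ and the true $p$.
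\end{theorem}

\begin{remark}\label{Re.1}
Assume $\Hb_2)$ and $\Hb_3)$. Three choices of $U$ and $D$ are of interest.

(a) Take $U=W^k_r$ and $D=\Gamma_k(r,\varsigma_*(S))$. This function is continuous, because $\varsigma_*$ is upper semicontinuous and, by $\Hb_3)$, a supremum of continuous functions. Both bounds equal $1$. This is the efficiency theorem of Galtchouk and Pergamenshchikov with $\varsigma_*$ in place of $\varsigma$.

(b) Take $U=W^k_r$ and $D=1$. The unnormalized minimax risk is then $(\max_S\gamma_k^*(S)+o(1))\,n^{-2k/(2k+1)}$.

(c) Take $D=1$ and let $\delta\to0$ after $n\to\infty$. By upper semicontinuity, the local minimax constant at $S_0$ is $\gamma_k^*(S_0)$. The reduced radius $r-\cE(S_0)$ is an effect of localization; local bounds of Pinsker type go back to Golubev, 1991. The essential gain is the passage from $\varsigma$ to $\varsigma_*$.
\end{remark}

The next proposition says exactly when this gain is strict. For $a\ne0$, let $G_a$ be the law of $aX-1/a$, where $X$ is gamma with shape $a^{-2}$ and scale $1$. Let $G_0$ be the standard normal law. The first four moments of $G_a$ are $0$, $1$, $2a$ and $3+6a^2$.

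\begin{prop}\label{Pr.5}
In the setting of Proposition~\ref{Pr.Co} we have $\varsigma_*(S)\le\varsigma(S)$. Equality holds if and only if $a(\cdot,S)$ is a constant $a$ and $G_a\in\cP$. For $\cP=\cP_*$, the last condition means $3+6a^2\le\xi^*$. For the scale \eqref{I.2} and any such class $\cP$, we have $\varsigma_*(S)<\varsigma(S)$ at every $S\not\equiv0$.
\end{prop}

Selection among linear filters does not achieve this gain.

\begin{prop}\label{Pr.6}
Consider the model \eqref{I.1}, \eqref{Co.4} with $\E\xi_1^4<\infty$ and odd $n$. Let $\check S=\sum_{j=1}^n\hat\lambda(j)(Y,\phi_j)_n\phi_j$, where $\hat\lambda$ is any data-dependent element of a nonrandom set $\Lambda_n\subset[0,1]^n$ with $\#\Lambda_n=n^{o(1)}$. Then
$$
\liminf_{n\to\infty}\ \rate\sup_{S\in U}\E_{S,p}\|\check S-S\|_n^2\ge\sup_{S\in U}\Gamma_k\big(r-\cE(S),\varsigma(S)\big)\,.
$$
\end{prop}

\begin{remark}\label{Re.2}
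The procedure of Galtchouk, Pergamenshchikov, 2008b, has this form. So if $\cE(S_0)<r$, the local asymptotic risk of $\hat S_*$ at $S_0$ is at most $(\varsigma_*(S_0)/\varsigma(S_0))^{2k/(2k+1)}$ times that of their procedure. This is consistent with their lower bound. Their conditions force $a(\cdot,0)=0$, and $\cP_*$ contains $G_0$, so $\gamma_k^*(0)=\gamma_k(0)$ for the robust risk.
\end{remark}

\section{Upper bound}\label{U}

Let $\Pi_J$ be the projection in $L_2[0,1]$ onto frequencies at most $J$, and put $T_J(f)=\|(f-\Pi_Jf)^{(k)}\|$. Let
$$
A_k=2\int_0^1(1-z^k)^2\dd z=\frac{4k^2}{(k+1)(2k+1)}\,.
$$
Elementary calculus gives, for $s,v\ge0$,
\begin{equation}\label{U.1}
\inf_{c>0}\big\{s(2\pi c)^{-2k}+A_kvc\big\}=\Gamma_k(s,v)\,.
\end{equation}
For $s,v>0$ the infimum is attained at $c=c(s,v)$, where
\begin{equation}\label{U.2}
c(s,v)^{2k+1}=\frac{(k+1)(2k+1)\,s}{2k\,(2\pi)^{2k}\,v}\,,\qquad \Gamma_k(s,v)=\frac{2k}{k+1}\,v\,c(s,v)\,.
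\end{equation}
Theorem~\ref{Th.1} is proved in Appendix~\ref{A.Or}. We first use it to bound the risk in terms of one fixed transformation. The two propositions below remain valid, with the same proofs, when $n$ runs through a subsequence.

\begin{prop}\label{Pr.U1}
Let $S_n\in W^k_r$ converge to $S$. For each $n$, let $y_1,\dots,y_n$ be independent, with means $S_n(x_j)$ and variances at most a constant $\sigma_*$. Fix $\psi=\psi_m$ and put $z_j=\psi(x_j,\bar y_j)$. Suppose that
$$
\E\psi(x_j,y_j)=S_n(x_j)+\Delta_n(x_j)
$$
for periodic functions $\Delta_n$ with $\cE(\Delta_n)<\infty$. Suppose also that
\begin{equation}\label{U.3}
\limsup_n\frac1n\sum_j\Var z_j\le v\,,\qquad \limsup_nT_{J_n}(\Delta_n)\le d\quad\text{whenever }J_n\to\infty\,.
\end{equation}
Then, for every $c>0$ and every integer $q\ge1$,
\begin{equation}\label{U.4}
\limsup_n\rate\,\E\|\hat S_*-S_n\|_n^2\le\frac1{c^{2k}}\Big(\frac{\sqrt{r-\cE(S)}}{(2\pi)^k}+2q^kd\Big)^2+c\Big(A_kv+\frac{2\sigma_*}q\Big).
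\end{equation}
\end{prop}

\begin{proof}
For large $n$ the set $\cA_n$ contains an index $\alpha=(k,q,m,\omega)$ with $\omega\sim c\,n^{1/(2k+1)}$. In Theorem~\ref{Th.1} the penalty of this index is $o(n^{-2k/(2k+1)})$, and the last term is $O(n^{-1}\ln^{10}n)$. It therefore suffices to prove \eqref{U.4} for $\hat S_\alpha$.

Discrete orthogonality gives, for all real $A$, $B$ and every $j$,
\begin{equation}\label{U.5}
\frac1n\sum_{i=1}^n\big(AK_0(x_i-x_j)+BK_1(x_i-x_j)\big)^2=(2J+1)A^2+\kappa B^2\,,
\end{equation}
where $\kappa=\sum_{J<|l|\le\omega}(1-(|l|/\omega)^\beta)^2$. Here $\beta=k$, so $\kappa\le A_k\omega$. Truncation is $1$-Lipschitz, so $\Var\bar y_j\le\Var y_j$. By independence,
$$
\E\|\hat S_\alpha-\E\hat S_\alpha\|_n^2\le\frac{(2J+1)\sigma_*}n+\frac{A_k\omega}{n^2}\sum_j\Var z_j\,.
$$
This gives the second term of \eqref{U.4}.

For the bias, define $(\K_if)(x)=n^{-1}\sum_jK_i(x-x_j)f(x_j)$, $i=0,1$, on the design points. The operators $\K_0$, $\K_1$ and $\mathrm{Id}-\K_0-\K_1$ are discrete Fourier multipliers with values in $[0,1]$, so they are contractions for $\|\cdot\|_n$. For large $n$ the functions $h_i$ in \eqref{Ad.1} vanish outside $(-\sqrt n,\sqrt n)$. Then
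$$
\E|z_j-\psi(x_j,y_j)|\le\E|\bar y_j-y_j|\le\E y_j^2/\sqrt n\,.
$$
Omitting the term $j=i$ in \eqref{Ad.2} changes the mean by $O(\omega/n)$. Hence
$$
\|\E\hat S_\alpha-S_n\|_n\le\|(\mathrm{Id}-\K_0-\K_1)S_n\|_n+\|\K_1\Delta_n\|_n+O(n^{-1/2})\,.
$$
The multiplier of $\mathrm{Id}-\K_0-\K_1$ vanishes at frequencies $l\le J$, and it is at most $(l/\omega)^k$ at the others. We apply this to $\Pi_LS_n$ with $L=[\sqrt n]$, and we apply Lemma~\ref{Le.A} to $S_n-\Pi_LS_n$. This yields
$$
\|(\mathrm{Id}-\K_0-\K_1)S_n\|_n\le(2\pi\omega)^{-k}\,T_J(S_n)+2\sqrt{r/n}\,.
$$
For fixed $J_0\le J$ we have $T_J^2(S_n)\le r-\cE(\Pi_{J_0}S_n)$, and the right side tends to $r-\cE(\Pi_{J_0}S)$. Letting $J_0\to\infty$ gives $\limsup_nT_J^2(S_n)\le r-\cE(S)$. Finally, $\K_1\Pi_J\Delta_n=0$ and $J+1>\omega/q$, so Lemma~\ref{Le.A} gives
$$
\|\K_1\Delta_n\|_n\le\|\Delta_n-\Pi_J\Delta_n\|_n\le2(q/\omega)^k\,T_J(\Delta_n)\,.
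$$
These bounds give the first term of \eqref{U.4}.
\end{proof}

The next step is to find a transformation with nearly optimal variance and nearly no bias at high frequencies.

\begin{prop}\label{Pr.U2}
Assume $\Hb_2)$. Let $(S_n,p_n)\to(S,p)$ in $U\times\cP$, and let the observations follow \eqref{Co.1} with $(S_n,p_n)$. For every $\ve>0$ there is a transformation \eqref{Ad.1} for which the assumptions of Proposition~\ref{Pr.U1} hold with $v=\varsigma_*(S,p)+2\ve$ and $d=\ve\sqrt r$.
\end{prop}

\begin{proof}
The variances are bounded by some $\sigma_*$, by $\Hb_2)$ and compactness. Write $I(x)$, $\dot\mu_h(x)$ and $v_h(x)$ for the values of $I$, $\partial_u\mu_h$ and $\mu_{h^2}-\mu_h^2$ at $(x,S(x),\Theta(S),p)$. The function $1/I(x)$ is bounded and upper semicontinuous. So there is a continuous function $\bar v>1/I$ with $\int_0^1\bar v\le\varsigma_*(S,p)+\ve$.

\emph{Choice at one point.} Fix $x$. By \eqref{Co.2} there is a test function $h$ with $2\dot\mu_h(x)-v_h(x)>1/\bar v(x)$. In particular $\dot\mu_h(x)>0$. Dividing $h$ by $\dot\mu_h(x)$ makes this derivative equal to $1$, and the variance becomes
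$$
\frac{v_h(x)}{\dot\mu_h^2(x)}<\frac{2\dot\mu_h(x)-1/\bar v(x)}{\dot\mu_h^2(x)}\le\bar v(x)\,.
$$
The functional $h\mapsto\dot\mu_h(x)$ is a pointwise limit of difference quotients, which are finite signed measures. By the Banach--Steinhaus theorem it is a distribution. The density of $\cH$ therefore gives $h\in\cH$ with
\begin{equation}\label{U.6}
|\dot\mu_h(x)-1|<\ve\,,\qquad v_h(x)<\bar v(x)\,.
\end{equation}

\emph{Gluing.} By continuity, \eqref{U.6} holds with the same $h$ in a neighbourhood of $x$. Take $M>2\sigma_*/\ve$ so large that each interval $[(i-1)/M,(i+1)/M]$, $1\le i<M$, lies in one of these neighbourhoods. Let $h_i$ be the corresponding function, and define $\psi$ by \eqref{Ad.1}. By joint continuity, for large $n$ the inequalities \eqref{U.6} for $h_i$ hold on this interval with $(S_n,p_n)$ in place of $(S,p)$.

Put $\chi_i(x)=\chi(Mx-i)$ for $1\le i<M$, and $\chi_0=1-\sum_{i=1}^{M-1}\chi_i$. The function $\chi_0$ vanishes on $[1/M,1-1/M]$. For large $n$ the variable $z_j$ equals the convex combination $\chi_0(x_j)\bar y_j+\sum_{i\ge1}\chi_i(x_j)h_i(y_j)$. Hence $\Var z_j\le\sigma_*\chi_0(x_j)+\bar v(x_j)$, which proves the first part of \eqref{U.3}.

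\emph{Bias.} We may take $\Delta_n(x)=F_n(x,S_n(x))$, where
$$
F_n(x,u)=\sum_{i=1}^{M-1}\chi_i(x)\big(\mu_{h_i}(x,u,\Theta(S_n),p_n)-u\big)\,.
$$
The function $\Delta_n$ vanishes near $0$ and $1$, so it extends smoothly across the period. By the chain rule,
$$
\Delta_n^{(k)}(x)=\partial_uF_n(x,S_n(x))\,S_n^{(k)}(x)+R_n(x)\,.
$$
Here $R_n$ is a fixed polynomial in $S_n^{(1)},\dots,S_n^{(k-1)}$ and in the partial derivatives of $F_n$ of order at most $k$, evaluated at $(x,S_n(x))$. By \eqref{U.6} we have $|\partial_uF_n(x,S_n(x))|\le\ve$, so the first term has norm at most $\ve\sqrt r$. By compactness $S_n\to S$ in $C^{k-1}[0,1]$. Together with $\Hb_2)$, this shows that $R_n$ converges uniformly to a function $R$. Therefore
$$
T_{J_n}(\Delta_n)\le\ve\sqrt r+\|R_n-R\|+\|R-\Pi_{J_n}R\|=\ve\sqrt r+o(1)\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.3}]
Choose pairs $(S_n,p_n)$ along which the upper limit is attained. By compactness we may assume that they converge to some $(S,p)\in U\times\cP$. Insert the values of $v$ and $d$ from Proposition~\ref{Pr.U2} into \eqref{U.4}. Let $\ve\to0$, then let $q\to\infty$, and then take the infimum over $c$. By \eqref{U.1},
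$$
\limsup_n\rate\,\E_{S_n,p_n}\|\hat S_*-S_n\|_n^2\le\Gamma_k\big(r-\cE(S),\varsigma_*(S,p)\big)\le\gamma_k^*(S)\,.
$$
It remains to note that $D(S_n)\to D(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.2}]
Choose functions $S_n$ and noise laws along which the upper limit is attained. We may assume that $S_n\to S$ and $\varsigma(S_n)\to v>0$. Proposition~\ref{Pr.U1} applies with $\psi=\psi_1$, $\Delta_n=0$, $d=0$ and this $v$. Letting $q\to\infty$ and using \eqref{U.1}, we bound the left side of \eqref{U.4} by $\Gamma_k(r,v)=\lim_n\gamma_k(S_n)$.
\end{proof}

\section{Lower bound for parametric models}\label{Tr}

We need the following case of the van Trees inequality (see Gill, Levit, 1995). We include the proof because our regularity conditions are stated in $L_1$.

\begin{lemma}\label{Le.Tr}
Let the prior density $\Phi$ on $\bbr^l$ be a product of compactly supported $C^1$ densities with finite Fisher informations $\cI_j$. Let $f(\cdot,\vartheta)$ be densities such that, near the support of $\Phi$, the map $\vartheta\mapsto f(\cdot,\vartheta)$ is continuously differentiable in $L_1$, with gradient $\ell f$. Assume that $\E_\vartheta(b'\ell)^2\le F|b|^2$ on this support, for all $b\in\bbr^l$. Then every bounded estimator $\hat\lambda$ of $\lambda(\vartheta)=\lambda_0+\sum_j\lambda_j\vartheta_j$ satisfies
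$$
\tilde\E\big(\hat\lambda-\lambda(\vartheta)\big)^2\ge\sum_{j=1}^l\frac{\lambda_j^2}{F+\cI_j}\,,
$$
where $\tilde\E$ is the expectation over both the parameter and the data.
\end{lemma}

\begin{proof}
We have $\E_\vartheta\ell=0$. The function $B(\vartheta)=\E_\vartheta\hat\lambda-\lambda(\vartheta)$ is $C^1$, with $\partial_jB=\E_\vartheta(\hat\lambda-\lambda)\ell_j-\lambda_j$. Put $\varrho=\ell+\nabla\Phi/\Phi$. The identity $\int\partial_j(B\Phi)=0$ gives $\tilde\E(\hat\lambda-\lambda)\varrho_j=\lambda_j$. The two summands of $\varrho$ are uncorrelated, so $\tilde\E(b'\varrho)^2\le\sum_j(F+\cI_j)b_j^2$. Now apply the Cauchy--Schwarz inequality with $b_j=\lambda_j/(F+\cI_j)$.
\end{proof}

\section{Parametric family}\label{Fa}

Fix $S\in U$ such that
\begin{equation}\label{Fa.1}
|S-S_0|_*<\delta\,,\qquad s:=r-\cE(S)>0\,.
\end{equation}
Fix also $0<\ve<1$ and a periodic $C^\infty$ function $w$ with $v:=\|w\|^2>0$. With $c=c(s,v)$ from \eqref{U.2}, put $\omega=c\,n^{1/(2k+1)}$ and
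$$
\cJ=\{j:\ve\omega\le[j/2]<\omega\}\,,\qquad \tau_j^2=\frac1n\Big(\Big(\frac{\omega}{[j/2]}\Big)^k-1\Big)\,.
$$
Let $\zeta_j$, $j\in\cJ$, be i.i.d.\ centered variables with unit variance, bounded in absolute value by a constant $\zeta^*$. We set
\begin{equation}\label{Fa.2}
S_\vartheta=S+w\sum_{j\in\cJ}\vartheta_j\phi_j\,,\qquad\vartheta_j=\tau_j\zeta_j\,.
\end{equation}
This is Pinsker's prior, multiplied by a function $w$ that will follow the local noise level. Below, $C$ denotes constants that do not depend on $n$. We have $\#\cJ\le2\omega$ and $\tau_j^2\le C/n$. So, on the whole box $\mathcal B=\{\vartheta:|\vartheta_j|\le\zeta^*\tau_j\}$,
\begin{equation}\label{Fa.3}
|S_\vartheta-S|_*\le C\omega/\sqrt n\to0\,,\qquad\|S_\vartheta-S\|_n^2\le C\omega/n\,.
\end{equation}
Since $(n+\tau_j^{-2})^{-1}=n^{-1}(1-([j/2]/\omega)^k)$, formula \eqref{U.2} gives
\begin{equation}\label{Fa.4}
\lim_n\rate\,v\sum_{j\in\cJ}\frac1{n+\tau_j^{-2}}=2cv\int_\ve^1(1-z^k)\dd z\,,
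\end{equation}
and the right side tends to $\Gamma_k(s,v)$ as $\ve\to0$.

We will also use the following standard fact. If the components of a vector $X$ are independent and centered, with bounded fourth moments, then for every symmetric matrix $A$
\begin{equation}\label{Fa.5}
\Var(X'AX)\le C\tr A^2\,.
\end{equation}

\begin{prop}\label{Pr.Fa}
$\Pb(S_\vartheta\in U)\to1$ as $n\to\infty$.
\end{prop}

\begin{proof}
By \eqref{Fa.1} and \eqref{Fa.3}, only the constraint $\cE(S_\vartheta)\le r$ needs checking. Put $f=\sum_{\cJ}\vartheta_j\phi_j$. On $\mathcal B$ we have $\|f^{(i)}\|^2\le C\omega^{2i+1}/n$. This tends to $0$ for $i<k$, and it is bounded for $i=k$. By Leibniz's rule, uniformly on $\mathcal B$,
$$
\cE(S_\vartheta)=\cE(S)+2(wS^{(k)},f^{(k)})+\|wf^{(k)}\|^2+o(1)\,.
$$
The functions $\phi_j^{(k)}$ are orthogonal, and $\tau_j^2\|\phi_j^{(k)}\|^2\le C/\omega$. By Bessel's inequality, the second term has second moment $O(1/\omega)$. The third term is a quadratic form in $\zeta$ whose matrix has size at most $2\omega$ and operator norm $O(1/\omega)$. By \eqref{Fa.5} its variance is $O(1/\omega)$. Since $(\phi_{2l}^{(k)})^2+(\phi_{2l+1}^{(k)})^2=2(2\pi l)^{2k}$, its mean is
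$$
2v\sum_{\ve\omega\le l<\omega}(2\pi l)^{2k}\tau_{2l}^2\ \longrightarrow\ 2v(2\pi)^{2k}c^{2k+1}\int_\ve^1(z^k-z^{2k})\dd z\,.
$$
By \eqref{U.2} this limit would equal $s$ for $\ve=0$. So it is less than $s$, and the claim follows from Chebyshev's inequality.
\end{proof}

\section{Lower bound}\label{L}

\begin{proof}[Proof of Theorem~\ref{Th.4}]
By $\Hb_3)$ it suffices to fix a regular $p$ and a function $S\in U$ with $\cE(S)<r$, and to prove the lower bound $\Gamma_k(r-\cE(S),\varsigma_*(S,p))/D(S)$ for this single $p$. This quantity is continuous along the segment from $S$ to $S_0$, and the interior points of the segment satisfy \eqref{Fa.1}. So we may assume \eqref{Fa.1}.

The function $I(x)=I(x,S(x),\Theta(S),p)$ is continuous, positive and finite. Choose a nonzero $w\in C_c^\infty(0,1)$ with $w^2I\le1$, and extend it periodically. Let the $\zeta_j$ have a compactly supported $C^1$ density with Fisher information at most $1+\ve$. A density proportional to $\chi^2(z/L)e^{-z^2/2}$ with $L$ large, rescaled to unit variance, has this property. Then $\cI_j\le(1+\ve)\tau_j^{-2}$. By \eqref{Fa.3}, for large $n$ the model \eqref{Co.1} is defined at $S_\vartheta$ for all $\vartheta$ near $\mathcal B$. Its density is continuously differentiable in $L_1$, being a product of such densities.

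We bound its information. For $b\in\bbr^{\cJ}$ put $f_b=\sum_{\cJ}b_j\phi_j$, so that $\|f_b\|_n=\|f_b\|=|b|$. The score in the direction $b$ is
$$
\sum_{i=1}^nw(x_i)f_b(x_i)\,\ell_i+\big(\dot V(S_\vartheta)w,f_b\big)\sum_{i=1}^n\ell_i^\circ\,,
$$
where $\ell_i$ and $\ell_i^\circ$ are the centered scores of $y_i$ in $u$ and $t$. By \eqref{Fa.3} and continuity, $w^2(x_i)\E_\vartheta\ell_i^2\le1+o(1)$ uniformly in $i$ and $\vartheta\in\mathcal B$. So the first sum has variance at most $(1+o(1))n|b|^2$. Next,
$$
|(\dot V(S_\vartheta)w,f_b)|\le|b|\Big(\|(\dot V(S_\vartheta)-\dot V(S))w\|+\Big(\sum_{j\in\cJ}(\dot V(S)w,\phi_j)^2\Big)^{1/2}\Big)=o(1)|b|\,,
$$
because $\min\cJ\to\infty$. So the second term has variance $o(n)|b|^2$. For large $n$, Lemma~\ref{Le.Tr} therefore applies with $F=(1+\ve)n$.

Let $\hat S_n$ be any estimator. Let $\tilde S_n$ be its projection, for $\|\cdot\|_n$, onto the compact convex set $\{S_\vartheta:\vartheta\in\mathcal B\}$. For $\vartheta\in\mathcal B$ the projection does not increase the loss, and $\|\tilde S_n-S_\vartheta\|_n^2\le C\omega/n$ by \eqref{Fa.3}. Apply Lemma~\ref{Le.Tr} to $\lambda(\vartheta)=S_\vartheta(x_i)$ and average over $i$. Since $\phi_{2l}^2+\phi_{2l+1}^2=2$ and $\tau_{2l}=\tau_{2l+1}$, we get
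$$
\tilde\E\|\tilde S_n-S_\vartheta\|_n^2\ge\frac{\|w\|_n^2}{1+\ve}\sum_{j\in\cJ}\frac1{n+\tau_j^{-2}}\,.
$$
Moreover, by \eqref{Fa.3} and the continuity of $D$, uniformly in $\hat S_n$,
$$
\sup_{f\in U}\frac{\E_{f,p}\|\hat S_n-f\|_n^2}{D(f)}\ge\frac{\tilde\E\|\tilde S_n-S_\vartheta\|_n^2-C(\omega/n)\Pb(S_\vartheta\notin U)}{D(S)+o(1)}\,.
$$
Multiply by $\rate$, and use $\|w\|_n^2\to v$, formula \eqref{Fa.4} and Proposition~\ref{Pr.Fa}. Letting $\ve\to0$ gives the lower bound $\Gamma_k(s,v)/D(S)$. Finally, $w$ can be chosen so that $v$ is arbitrarily close to $\int_0^1\dd x/I(x)=\varsigma_*(S,p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pr.6}]
As before, it suffices to consider $S$ satisfying \eqref{Fa.1}. Use \eqref{Fa.2} with the constant function $w=\sqrt v$, where $v=\varsigma(S)$, and with random signs $\zeta_j$. By Proposition~\ref{Pr.Fa}, for large $n$ we can fix the signs so that $S_\vartheta\in U$. Let $\eta=Y-S_\vartheta$ and
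$$
L_\lambda=\sum_{j\in\cJ}\big((\lambda(j)-1)w\vartheta_j+\lambda(j)(\eta,\phi_j)_n\big)^2\,.
$$
Let $J$ be the largest integer below $\ve\omega$. By Lemma~\ref{Le.A},
$$
\sum_{j\in\cJ}(S,\phi_j)_n^2\le\|S-\Pi_JS\|_n^2=o(\omega^{-2k})\,.
$$
Hence $\|\check S-S_\vartheta\|_n\ge\min_{\Lambda_n}\sqrt{L_\lambda}-o(\omega^{-k})$, with a nonrandom error term.

Uniformly in $j\in\cJ$, by \eqref{Fa.3} and the Riemann--Lebesgue lemma,
$$
n\,\E(\eta,\phi_j)_n^2=\int_0^1g^2(x,S)\phi_j^2(x)\dd x+o(1)=v+o(1)\,.
$$
Minimizing over each $\lambda(j)$ gives $\E L_\lambda\ge(v-o(1))\sum_{\cJ}(n+\tau_j^{-2})^{-1}$. We can write $L_\lambda=|b+B\eta|^2$, where $|b|^2\le C\omega/n$ and the matrix $B$ has rank at most $2\omega$ and norm at most $n^{-1/2}$. So \eqref{Fa.5} gives $\Var L_\lambda\le C\omega/n^2$. Consequently,
$$
\E\min_{\Lambda_n}L_\lambda\ge\min_{\Lambda_n}\E L_\lambda-C\sqrt{\omega\,\#\Lambda_n}\,/n=\min_{\Lambda_n}\E L_\lambda-o(\omega/n)\,.
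$$
Now use \eqref{Fa.4} and let $\ve\to0$.
\end{proof}

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\setcounter{theorem}{0}

\subsection{Fourier tails on the design}

\begin{lemma}\label{Le.A}
If $f$ is periodic, $\cE(f)<\infty$ and $0\le J<n$, then
$$
\|f-\Pi_Jf\|_n\le2(J+1)^{-k}\,T_J(f)\,.
$$
\end{lemma}

\begin{proof}
Put $F=f-\Pi_Jf$. For $x\in[x_{j-1},x_j]$ we have $|F(x_j)-F(x)|^2\le n^{-1}\int_{x_{j-1}}^{x_j}\dot F^2$. Hence $\|F\|_n\le\|F\|+\|\dot F\|/n$. By Parseval's identity, $\|F^{(i)}\|\le(2\pi(J+1))^{i-k}T_J(f)$ for $i=0,1$. It remains to use $J+1\le n$ and $1+2\pi\le2(2\pi)^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th.1}}\label{A.Or}

Put $\eta_j=y_j-S(x_j)$ and fix $\alpha$. Write $\hat S_\alpha-S=b+Z$, where $b=\E\hat S_\alpha-S$ and $Z_i=\sum_j\zeta_{ij}$. Here $\zeta_{ii}=0$ and, for $j\ne i$,
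$$
\zeta_{ij}=\frac1n\big(K_0(x_i-x_j)(\bar y_j-\E\bar y_j)+K_1(x_i-x_j)(z_j-\E z_j)\big)\,.
$$
Thus $\zeta_{ij}$ is a centered function of $y_j$. The variances of $y_j$, $\bar y_j$ and $z_j$ are at most $\nu$. Also $|\bar y_j|\le\sqrt n$ and $|z_j|\le\sqrt n+N\le2\sqrt n$. Since $2J+1+\kappa\le3\omega$, identity \eqref{U.5} gives, for every $j$,
\begin{equation}\label{A.1}
\sum_i\zeta_{ij}^2\le48\,\omega\,,\qquad\sum_i\E\zeta_{ij}^2\le3\nu\omega/n\,.
\end{equation}
Write $(\eta,b)_n=\|b\|_nH/\sqrt n$, where $H=\sum_je_j\eta_j$ for a nonrandom unit vector $e$. We claim that
\begin{equation}\label{A.2}
\E H^2\le\nu\,,\qquad\E(\eta,Z)_n^2\le\frac{6\nu^2\omega}{n^2}\,,\qquad\E H^2\|Z\|_n^2\le\frac{33\nu^2\omega}n\,.
\end{equation}
The first bound is clear. For the second, $\eta_i\zeta_{ij}$ and $\eta_{i'}\zeta_{i'j'}$ are uncorrelated unless $\{i,j\}=\{i',j'\}$. Hence $\E(\eta,Z)_n^2\le2n^{-2}\sum_{i,j}\E\eta_i^2\,\E\zeta_{ij}^2$, and \eqref{A.1} applies. For the third, expanding the product of independent centered terms gives
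$$
\E H^2Z_i^2\le3\,\E H^2\,\E Z_i^2+\sum_je_j^2\,\E\eta_j^2\zeta_{ij}^2\,.
$$
Averaging over $i$ and using \eqref{A.1}, we obtain the bound $(9\nu^2+48\nu)\omega/n$. This proves \eqref{A.2}, since $\nu\ge2$.

Let $L_\alpha=\|\hat S_\alpha-S\|_n^2$, $P_\alpha=\rho\omega/n$ and $X_\alpha=(\eta,b+Z)_n$. Then $\E X_\alpha=0$, and the criterion in \eqref{Ad.3} equals $\|\eta\|_n^2+L_\alpha+P_\alpha-2X_\alpha$. Since $\|b\|_n\le\sqrt{L_\alpha}+\|Z\|_n$, we have
$$
2|X_\alpha|\le\frac{2\sqrt{L_\alpha}\,|H|}{\sqrt n}+\frac{2\|Z\|_n|H|}{\sqrt n}+2|(\eta,Z)_n|\le\rho L_\alpha+P_\alpha+R_\alpha\,,
$$
where
$$
R_\alpha=\frac{H^2}{\rho n}+\frac{2H^2\|Z\|_n^2}{nP_\alpha}+\frac{2(\eta,Z)_n^2}{P_\alpha}\,.
$$
By \eqref{A.2}, $\E R_\alpha\le79\nu^2/(\rho n)$. The definition of $\hat\alpha$ now gives, for every $\alpha$,
$$
(1-\rho)L_{\hat\alpha}\le L_\alpha+P_\alpha-2X_\alpha+\sum_{\alpha'\in\cA_n}R_{\alpha'}\,.
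$$
Take expectations and use $\#\cA_n\le\rho^{-5}$. \qed

\subsection{Proof of Propositions~\ref{Pr.Co} and~\ref{Pr.5}}\label{A.Co}

\emph{Step 1: $I_p(a)\ge1$, with equality only for $p=G_a$.} Let $p$ be centered with unit variance. Denote the expression in braces in \eqref{Co.5} by $\Psi(h)$. If $h$ is smooth with bounded derivative, dominated convergence gives $\Psi(h\chi(\cdot/L))\to\Psi(h)$ as $L\to\infty$. So such functions may be admitted in \eqref{Co.5}. For the function $z+h(z)$ we find
$$
\Psi(z+h)=1+2\big(\E(1+a\xi)\dot h(\xi)-\E\xi h(\xi)\big)-\Var h(\xi)\,.
$$
Thus $I_p(a)\ge1$. If equality holds, scaling $h$ shows that
\begin{equation}\label{A.3}
\E(1+a\xi)\dot h(\xi)=\E\xi h(\xi)
\end{equation}
for all such $h$. With $h(z)=e^{\mathrm isz}$ this becomes $(1-\mathrm ias)\varphi'(s)=-s\varphi(s)$, where $\varphi$ is the characteristic function of $p$. The only solution with $\varphi(0)=1$ is the characteristic function of $G_a$. Conversely, for $p=G_a$, Fourier inversion gives \eqref{A.3} for all test functions. Then $\Psi(h)=2\E\xi h(\xi)-\Var h(\xi)\le1$. The extremal role of $G_a$ is that of an exponential family in the quasi-likelihood theory of Wedderburn, 1974.

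\emph{Step 2: condition $\Hb_2)$.} Here $\mu_h=\int h(u+\sigma(x,u,t)z)\,p(\mathrm dz)$. When $(x,u,t)$ ranges over a compact set, the integrand vanishes for $z$ outside a fixed compact set. Its derivatives in $(x,u)$ up to order $k$ are continuous in $(x,u,t,z)$. This gives the required differentiability, and also joint continuity for the weak topology. With $a=\partial_u\sigma$ we have $\partial_u\mu_h=\E(1+a\xi)\dot h(u+\sigma\xi)$. Substituting $\sigma h(u+\sigma z)$ as the test function in \eqref{Co.5} gives $I=I_p(a)/\sigma^2$, which is positive by Step 1. This proves $\Hb_2)$ and \eqref{Co.6}.

\emph{Step 3: finite information implies regularity.} By the Cauchy--Schwarz inequality, $\dot p$ and $z\dot p$ are integrable. Translations and dilations act continuously on $L_1$. So the density $\sigma^{-1}p((y-u)/\sigma)$ is continuously differentiable in $L_1$ with respect to $(u,\sigma)$. Also $\dot p=0$ almost everywhere on $\{p=0\}$. With $z=(y-u)/\sigma$, the scores are
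$$
\ell=-\frac1\sigma\Big((1+az)\frac{\dot p}p(z)+a\Big)\,,\qquad\ell^\circ=-\frac{\partial_t\sigma}\sigma\Big(1+z\,\frac{\dot p}p(z)\Big)\,.
$$
Their second moments are finite and continuous in $(x,u,t)$. So $p$ is regular, and $\Hb_3)$ holds for $\cP=\{p\}$.

\emph{Step 4: condition $\Hb_3)$ for $\cP_*$.} Fix $p\in\cP_*$ and $0<\ve<1$. We construct a law $p_\ve\in\cP_*$ of finite information such that, for all $a$,
\begin{equation}\label{A.4}
I_{p_\ve}(a)\le\big(\sqrt{I_p(a)}+\ve|a|\big)^2+C\ve(1+a^2)\,,
\end{equation}
where $C$ is an absolute constant. By Fatou's lemma this gives $\liminf_{\ve\to0}\varsigma_*(S,p_\ve)\ge\varsigma_*(S,p)$, which is $\Hb_3)$.

Let $\xi\sim p$, $Z\sim\mathcal N(0,1)$ and $T\sim\mathcal N(0,\ve^{-2})$ be independent. For $s>0$ let $q_s$ be the law of $X=\xi+se^TZ$. It is a mixture of normal laws with mean $\xi$ and standard deviation $se^T$. By the Cauchy--Schwarz inequality,
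$$
\int(1+z^2)\,\dot q_s^2/q_s\le\E(1+\xi^2)s^{-2}e^{-2T}+3<\infty\,.
$$
For a test function $h$,
$$
\E(1+aX)\dot h(X)=\E(1+a\xi)\dot h(X)+a\,\E\,\partial_Th(X)\,.
$$
We may assume $I_p(a)<\infty$. Scaling the test function in \eqref{Co.5} and conditioning on $(T,Z)$, we bound the first term by $\sqrt{I_p(a)\Var h(X)}$. By Gaussian integration by parts, the second term equals $a\ve^2\,\E Th(X)$, which is at most $\ve|a|\sqrt{\Var h(X)}$. Hence $\sqrt{I_{q_s}(a)}\le\sqrt{I_p(a)}+\ve|a|$.

It remains to restore the moments. The law $q_s$ is centered, and its second and fourth moments tend to those of $p$ as $s\to0$. Let $\tilde q_s$ be the law of $b_s(B+Z)/\sqrt2$, where $B$ is a random sign independent of $Z$. For small $s$, choose $b_s>0$ so that $(1-\ve)q_s+\ve\tilde q_s$ has unit variance. Then $b_s\to1$ as $s\to0$. The fourth moment of this mixture tends to $(1-\ve)\E\xi^4+5\ve/2<\xi^*$. So for small $s$ the mixture belongs to $\cP_*$ and has finite information; we call it $p_\ve$. Formula \eqref{Co.5} shows that $I_p(a)$ is convex in $p$, and $I_{\tilde q_s}(a)\le C(1+a^2)$ when $1/2\le b_s\le1$. This gives \eqref{A.4} and completes the proof of Proposition~\ref{Pr.Co}.

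\emph{Step 5: Proposition~\ref{Pr.5}.} The inequality $\varsigma_*\le\varsigma$ follows from \eqref{Co.6} and Step 1. The supremum in \eqref{Co.3} is attained. So equality holds exactly when some $p\in\cP$ equals $G_{a(x,S)}$ for almost all $x$. The laws $G_a$ are distinct and $a(\cdot,S)$ is continuous, which gives the stated criterion. For the scale \eqref{I.2} we have $a(x,S)=c_2S(x)/g(x,S)$. Here $S(0)=S(1)$ and $g(0,S)<g(1,S)$. If $a(\cdot,S)$ is constant, it must therefore be zero, and then $S\equiv0$. \qed

\end{document}
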